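# Discrete exterior calculus converges on arbitrary Delaunay meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that discrete exterior calculus (DEC), with the diagonal circumcentric Hodge star, is stable and convergent for the Hodge Laplacian on every non-degenerate Delaunay mesh of a convex domain or a flat torus. This holds in every dimension and form degree, and no constant depends on the shapes or relative sizes of the cells. There are no spurious eigenvalues. On a torus the $j$-th eigenvalue has error at most $C_nh^2\lambda_j^2$, as on a uniform grid. We also prove second-order $L^2$ convergence of the two-point flux finite volume scheme on these meshes. The main tool is a Bochner identity for cochains whose remainder is nonnegative by Prékopa's theorem.

## 1. Introduction

### 1.1 The scheme

Let $\Omega$ be either

- **(C)** a bounded convex open subset of $\mathbb R^n$, or
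- **(T)** a flat torus $\mathbb R^n/\Gamma$.

Let $P\subset\overline\Omega$ be a finite set of *sites*, and put
$$h=\sup_{y\in\Omega}\operatorname{dist}(y,P).$$
In case (T) we lift everything to $\mathbb R^n$. Cochains are then periodic, and sums run over $\Gamma$-orbits.

Our only assumption on $P$ is that it is **non-degenerate**: for each $y\in\Omega$, the sites nearest to $y$ are affinely independent. No quantitative form of this condition is used.

For a nonempty set $\sigma$ of sites, let $*\sigma$ be the set of $y\in\Omega$ for which every site of $\sigma$ is a nearest site. The Delaunay complex $K$ consists of the $\sigma$ with $*\sigma\ne\emptyset$. We write $K_k$ for its $k$-simplices, identified with their convex hulls. For $\sigma\in K_k$, the set $*\sigma$ is convex, has dimension $n-k$, and is orthogonal to $\sigma$. The DEC inner product on $k$-cochains is
$$\langle\alpha,\beta\rangle=\sum_{\sigma\in K_k}\frac{|*\sigma|}{|\sigma|}\,\alpha(\sigma)\beta(\sigma).$$
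Let $d$ be the coboundary, $\delta$ its adjoint, and $\Delta_h=d\delta+\delta d$.

On tori, and on well-centred or boundary-conforming Delaunay triangulations of convex polytopes, this is the standard DEC scheme [Hi, HKV]. In general we do not require $K$ to fit the boundary.

Let $e_\sigma$ be the unit $k$-vector orienting $\sigma$, and write $u_\sigma=u\cdot e_\sigma$ for a $k$-form $u$. Following [ST, GP], we use two interpolants and their difference:
$$Ru(\sigma)=\int_\sigma u_\sigma,\qquad Ju(\sigma)=\frac{|\sigma|}{|*\sigma|}\int_{*\sigma}u_\sigma,\qquad Z=R-J .$$
The $L^2$ product and norm of forms are $(\cdot,\cdot)$ and $\|\cdot\|_0$. In case (C), the Hodge Laplacian $\Delta$ carries the absolute boundary conditions: the normal parts of $u$ and $du$ vanish.

### 1.2 Previous results

Schulz and Tsogtgerel [ST] treated $k=0$ on well-centred meshes. Guzmán and Potu [GP] proved first-order convergence for all $k$ and $n$ on shape-regular, uniformly well-centred meshes of Lipschitz polytopes. They obtained second order under a symmetry condition on the mesh. Dabetić and Hiptmair [DH] extended this analysis to the Hodge–Dirac operator.

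For $n=2$, Zhu, Christiansen, Hu and Hirani [ZCHH] allow shape-regular Delaunay meshes, and Wasserman [W] treats uniformly acute triangulations of curved surfaces. The stability proofs in this line of work rest on comparison with Whitney forms. For time-dependent Maxwell equations on regular meshes, see [NW].

The scalar cases $k=0,n$ are two-point flux finite volume schemes. For these, first-order convergence without shape regularity is classical [EGH]; see also [BG]. Their second-order $L^2$ convergence is a long-standing conjecture. Droniou and Nataraj [DN] proved it for three structured families of acute planar triangulations, and Omnes [O] for a post-processed planar solution.

Well-centred meshes are hard to construct for $n\ge3$. Delaunay meshes are easy to construct, but they contain slivers and arbitrarily small dual cells, so the DEC and Whitney norms are not uniformly equivalent. To my knowledge, for $n\ge3$ and $0<k<n$, stability was not known even on shape-regular Delaunay meshes.

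### 1.3 New results

All constants below are independent of $P$.

**Theorem 1 (stability).** In case (C), let $\Omega$ lie in a ball of radius $r$. Every closed $k$-cochain $\beta$ with $k\ge1$ can be written $\beta=d\gamma$ with
$$\|\gamma\|^2\le \frac{\mathrm e\,(r^2+h^2)}{2k}\,\|\beta\|^2 .$$
In case (T), $R$ maps the constant forms isometrically onto $\ker\Delta_h$, and every exact $\beta$ has a primitive with $\|\gamma\|\le C_\Omega\|\beta\|$.

**Theorem 2 (spectrum).** Let $\lambda_1\le\lambda_2\le\cdots$ and $\lambda^h_1\le\lambda_2^h\le\cdots$ be the eigenvalues of $\Delta$ and $\Delta_h$ in degree $k$, with multiplicity.

(a) In case (T) there are $c_n,C_n>0$, depending only on $n$, such that
$$|\lambda_j^h-\lambda_j|\le C_nh^2\lambda_j^2\qquad\text{whenever } h^2\lambda_j\le c_n .$$

(b) In case (C) with smooth boundary, $|\lambda_j^h-\lambda_j|\le Ch^2$ for $h\le h_0$.

(c) In case (C) in general, $|\lambda_j^h-\lambda_j|\le Ch$ for $h\le h_0$.

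In (b) and (c), $C$ and $h_0$ depend only on $\Omega$ and $j$. The same estimates hold for $\delta d$ on coclosed forms, and so for the Maxwell eigenvalues.

The order in (a) is optimal: a uniform grid on a circle has $\lambda^h=h^{-2}\sin^2(h\sqrt\lambda)$. For $N$ independent uniform sites on a torus, almost surely $P$ is non-degenerate for large $N$ and $h=O((\log N/N)^{1/n})$. So (a) gives the continuum limit of the spectrum on the random lattices of Christ, Friedberg and Lee [CFL], at rate $(\log N/N)^{2/n}$.

**Theorem 3 (source problem).** Let $u\in C^3(\overline\Omega)$ be a $k$-form that satisfies the boundary conditions and is orthogonal to the harmonic forms. Let $H$ be the orthogonal projection onto $\ker\Delta_h$, and let $u_h$ solve $\Delta_hu_h=(1-H)R\Delta u$, $Hu_h=0$. Put $e=Ru-u_h$ and $e'=R\delta u-\delta u_h$. Then
$$\|e\|+\|de\|+\|e'\|+\|de'\|\le C_\Omega\, h\,\|u\|_{C^3}.$$

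**Theorem 4 (superconvergence).** Suppose in addition that $\Omega$ is a convex polytope and $u\in C^4(\overline\Omega)$. Then each of the following is at most $C_\Omega h^2\|u\|_{C^4}$:

(a) $\|Ru-u_h\|$, if $k=0$;

(b) $\|R\delta u-\delta u_h\|$, if $k=1$;

(c) $\|Ju-u_h\|$, if $k=n$ and $K$ triangulates $\overline\Omega$.

Parts (a) and (b) account for the higher rates observed on perturbed meshes in [GP, §8]. Part (c) is second-order convergence of the two-point flux scheme at circumcentres, for smooth solutions, in every dimension.

Non-convex domains and curved manifolds are not treated here.

### 1.4 Method

We write the energy of a cochain as a sum over dual cells, in the manner of Garland [Ga]. Each term is the concavity defect of the logarithm of the volume of a dual cell whose facets are displaced by the cochain. For graphs, a relation between Laplacians and Hessians of volume appears in [Iz].

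The terms are nonnegative by Prékopa's theorem [Pr]: marginals of log-concave functions are log-concave. This gives a discrete version of the weighted estimates of Hörmander and Brascamp–Lieb [Hö, BL]. It also gives a commutator bound, which allows localization.

Second-order consistency comes from the fact that $\bigcup_\sigma\sigma\times*\sigma$ is Lagrangian in $\mathbb R^{2n}$.

In Sections 2–4, constants depend only on $n$ unless stated otherwise.

## 2. A Bochner identity

For localization we need a slightly more general setting. Let $U$ be a torus or a bounded convex open set. Let $P\subset\mathbb R^n$ be locally finite and non-degenerate on $U$, but not necessarily contained in $\overline U$. Let $h$ be any bound for $\operatorname{dist}(\cdot,P)$ on $U$. Define the complex and the norm $\|\cdot\|_U$ with $U$ in place of $\Omega$. Cochains restrict to convex open subsets of $U$.

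Put
$$\ell_p(y)=p\cdot y-\tfrac12|p|^2,\qquad \varphi=\max_{p\in P}\ell_p,\qquad f=\tfrac12|y|^2-\varphi=\tfrac12\operatorname{dist}(y,P)^2 .$$
For a positive weight $w$ and $\sigma\in K_k$, set
$$m_\sigma=\frac1{k!\,|\sigma|}\int_{*\sigma}w,\qquad \langle\alpha,\beta\rangle_w=\sum_\sigma m_\sigma\alpha(\sigma)\beta(\sigma).$$
Write $q\tau$ for the oriented simplex obtained by placing the site $q$ before $\tau$. Terms indexed by non-simplices are zero. The adjoint of $d$ is
$$\delta_w\alpha(\tau)=m_\tau^{-1}\sum_q m_{q\tau}\,\alpha(q\tau).$$

For a smooth function $\chi$ on $\mathbb R^n$, let $\chi_\sigma$ be its $w$-weighted mean over $*\sigma$, and put $(\chi\alpha)(\sigma)=\chi_\sigma\alpha(\sigma)$. Then
$$[\delta_w,\chi]\alpha(\tau)=m_\tau^{-1}\sum_q m_{q\tau}(\chi_{q\tau}-\chi_\tau)\,\alpha(q\tau).$$
Define
$$N_\tau(\alpha)=m_\tau\sup_{|\nabla\chi|\le1}\big|[\delta_w,\chi]\alpha(\tau)\big|^2 .$$

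**Proposition 5.** Let $\alpha$ be a $k$-cochain with $k\ge1$.

(a) If $U$ is convex and $w=\exp(-a\varphi+\text{affine})$ with $a>0$, then
$$\|d\alpha\|_w^2+\|\delta_w\alpha\|_w^2\ge a\|\alpha\|_w^2 .$$

(b) If $w=\exp(-f/h^2)$, then
$$\sum_{\tau\in K_{k-1}}N_\tau(\alpha)\le\|\alpha\|_w^2+h^2\big(\|d\alpha\|_w^2+\|\delta_w\alpha\|_w^2\big).$$

*Proof.* Both weights have the form $\omega e^{-a\varphi}$ with $\omega$ smooth and log-concave. In (b), $\omega=e^{-|y|^2/2h^2}$ and $a=-h^{-2}$.

If $U$ is convex, we first replace $1_U$ by a smooth cutoff. Take a polytope $\{g_i>0\ \forall i\}\Subset U$ with the $g_i$ affine. Multiply $\omega$ by $\exp(-\varepsilon\sum 1/g_i)$, extended by zero. These factors are smooth and log-concave, and a sequence of them converges boundedly and pointwise to $1_U$. Both inequalities pass to the limit; in (b), fix one $\chi$ for each $\tau$ before doing so. We may therefore assume that $\omega$ has compact support in $U$.

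*Step 1: first variations.* For small $t=(t_p)_{p\in P}$, let $\varphi_t=\max_p(\ell_p+t_p)$. Let $V_\sigma(t)$ be the set where $\ell_p+t_p=\varphi_t$ for all $p\in\sigma$. For a $j$-simplex $\sigma$, put
$$m_\sigma(t)=\frac1{j!\,|\sigma|}\int_{V_\sigma(t)}\omega e^{-a\varphi_t}.$$
We claim that $m_\sigma$ is smooth near $t=0$, and that, with $\partial_q=\partial/\partial t_q$,
$$\partial_qm_\sigma=-m_{q\sigma}\quad(q\notin\sigma),\qquad \sum_{q\in\sigma}\partial_qm_\sigma=-a\,m_\sigma+\sum_{q\notin\sigma}m_{q\sigma}.\tag{2.1}$$

By a partition of unity it suffices to work near a point whose nearest sites are $p_0,\dots,p_l$, where $\sigma=\{p_0,\dots,p_j\}$. By non-degeneracy, the functions $z_i=\ell_{p_0}-\ell_{p_i}$, $1\le i\le l$, extend to affine coordinates $z_1,\dots,z_n$. Locally, $V_\sigma(t)$ is given by
$$z_i=t_{p_i}-t_{p_0}\quad(i\le j),\qquad z_i\ge t_{p_i}-t_{p_0}\quad(j<i\le l).$$
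We have $j!\,|\sigma|=|\nabla z_1\wedge\dots\wedge\nabla z_j|$. So surface measure on $V_\sigma(t)$, divided by $j!\,|\sigma|$, equals $|\det(\partial y/\partial z)|\,dz_{j+1}\cdots dz_n$.

Smoothness and the first formula follow, for any smooth $\omega$. Adding a constant $s$ to every $t_p$ multiplies $m_\sigma$ by $e^{-as}$, which gives the second formula.

On a torus, $t$ need not be periodic. The cells are bounded, and the derivatives at $t=0$ are $\Gamma$-equivariant, because the integrand is $\exp(-h^{-2}\min_p(|y-p|^2/2-t_p))$.

*Step 2: the identity.* For $\tau\in K_{k-1}$, let $F_\tau(s)=m_\tau(t)$, where $t_q=s\,\alpha(q\tau)$ for $q\notin\tau$ and $t_q=0$ for $q\in\tau$. By (2.1),
$$F_\tau'(0)=-m_\tau\,\delta_w\alpha(\tau),$$
$$F_\tau''(0)=\sum_{q\ne q'}m_{qq'\tau}\,\alpha(q\tau)\alpha(q'\tau)-\sum_q(\partial_qm_{q\tau})\,\alpha(q\tau)^2 .$$
Now sum over $\tau$. By (2.1), the last terms contribute
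$$a\|\alpha\|_w^2-\sum_{\rho\in K_{k+1}}m_\rho\sum_{\sigma\subset\rho,\ \sigma\in K_k}\alpha(\sigma)^2 .$$
Since $d\alpha(qq'\tau)=\alpha(q'\tau)-\alpha(q\tau)+\cdots$, the first terms contribute minus the cross terms of $\sum_\rho m_\rho\,d\alpha(\rho)^2$. Hence $\sum_\tau F_\tau''(0)=a\|\alpha\|_w^2-\|d\alpha\|_w^2$.

With $D_\tau=-m_\tau(\log F_\tau)''(0)$, we obtain the Bochner identity
$$\|d\alpha\|_w^2+\|\delta_w\alpha\|_w^2=a\|\alpha\|_w^2+\sum_{\tau\in K_{k-1}}D_\tau .\tag{2.2}$$

*Step 3: positivity.* As $s$ varies, $V_\tau$ stays in a fixed affine plane, where it is cut out by inequalities that are affine in $(y,s)$. The integrand is the fixed log-concave function $\omega e^{-a\ell_p}$, with $p\in\tau$. By Prékopa's theorem $F_\tau$ is log-concave, so $D_\tau\ge0$. This proves (a).

For (b), fix $\chi$ with $|\nabla\chi|\le1$ and fix $b>h$. Define $G(s,\theta)$ like $F_\tau(s)$, with the extra factor $\exp(-\theta\chi-b^2\theta^2/2)$ in the integrand. The function
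$$|y|^2/2h^2+\theta\chi(y)+b^2\theta^2/2$$
has positive definite Hessian in $(y,\theta)$ at $\theta=0$. It is therefore convex for $y$ in a given ball and $|\theta|$ small. By Prékopa's theorem, $-\log G$ is convex near the origin.

At the origin, the Hessian of $-\log G$ has $ss$ entry $D_\tau/m_\tau$. Its $\theta\theta$ entry is $b^2$ minus a variance, so it is at most $b^2$. Its mixed entry is the $s$-derivative of the mean of $\chi$ over $V_\tau$, which equals $-[\delta_w,\chi]\alpha(\tau)$ by (2.1).

The determinant is nonnegative. Letting $b\downarrow h$ gives $N_\tau(\alpha)\le h^2D_\tau$, and (2.2) gives (b). ∎

**Proof of Theorem 1 for convex $U\subset B(z,r)$.** Take $w=\exp(-a(\varphi-\ell_z))$. On $U$,
$$\varphi-\ell_z=\tfrac12|y-z|^2-f\in[-h^2/2,\ r^2/2].$$
By Proposition 5(a), $\Delta_w=d\delta_w+\delta_wd\ge a$ in degree $k$. For closed $\beta$, the cochain $\gamma=\delta_w\Delta_w^{-1}\beta$ satisfies $d\gamma=\beta$ and
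$$\|\gamma\|_w^2=\langle\beta,\Delta_w^{-1}\beta\rangle_w\le a^{-1}\|\beta\|_w^2 .$$
Removing the weight and the factorials gives
$$\|\gamma\|_U^2\le (ak)^{-1}e^{a(r^2+h^2)/2}\|\beta\|_U^2 .$$
Choose $a=2/(r^2+h^2)$. ∎

Closed $0$-cochains are constant, because $U$ is connected. The torus case of Theorem 1 is proved in Section 5.

## 3. Consistency

### 3.1 Commutation

As in [GP],
$$dRv=R\,dv,\qquad \delta Jv=J\delta v .\tag{3.1}$$
The first identity is Stokes' theorem. The second holds for $C^1$ forms whose normal part vanishes on $\partial\Omega$.

To check it, fix $\tau\in K_{k-1}$ and define a vector field $X$ by $X\cdot\xi=v\cdot(\xi\wedge e_\tau)$. This field is tangent to $*\tau$ and to $\partial\Omega$, and $(\delta v)_\tau=-\operatorname{div}X$. The outer normal $n_q$ of $*\tau$ along $*(q\tau)$ satisfies $e_{q\tau}=-n_q\wedge e_\tau$. The divergence theorem gives $\int_{*\tau}(\delta v)_\tau=\sum_q\int_{*(q\tau)}v_{q\tau}$, as required.

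### 3.2 Mixed cells

The subdifferential $\partial\varphi(y)$ is the convex hull of the sites nearest to $y$. By Minty's theorem [Mn], each $z\in\mathbb R^n$ is uniquely of the form $(x+y)/2$ with $x\in\partial\varphi(y)$, and the maps $x(z)$, $y(z)$ are Lipschitz.

Thus $\{z:y(z)\in\Omega\}$ is tiled, up to null sets, by the *mixed cells* $(\sigma+*\sigma)/2$, $\sigma\in K$ (compare [Ed]). Let $\Pi_\sigma$ be the orthogonal projection onto the direction of $\sigma$. On the mixed cell of $\sigma$,
$$Dx=2\Pi_\sigma,\qquad Dy=2(1-\Pi_\sigma),\qquad |x-y|\le h .$$
In particular,
$$\sum_{\sigma\in K}\int_{\sigma\times*\sigma}g=2^n\int_{\{y(z)\in\Omega\}}g(x(z),y(z))\,dz .\tag{3.2}$$
By convexity, the domain of integration lies in $\Omega$.

Let $g^\sharp(z)$ be the supremum of $|g|$ over $\overline\Omega\cap B(z,2h)$. Let $\Sigma=\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)<4h\}$, which is empty in case (T). Write
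$$[g]=\|g^\sharp\|_{L^2(\Omega)},\qquad [g]_\partial=\|g^\sharp\|_{L^2(\Sigma)} .$$

The numbers $Ru(\sigma)/|\sigma|$ and $Ju(\sigma)/|\sigma|$ are the means of $u_\sigma(x)$ and $u_\sigma(y)$ over $\sigma\times*\sigma$. So Jensen's inequality and (3.2) give
$$\|Ru\|+\|Ju\|\le C[u],\qquad \|Zu\|\le Ch[\nabla u].\tag{3.3}$$
In the setting of Section 2, the same bounds hold with the right sides taken over the $h$-neighbourhood of $U$.

### 3.3 Second-order quadrature

Let $c(x,y)$ be a $C^2$ function with values in the bilinear forms on $\Lambda^k\mathbb R^n$. In case (T), assume it is invariant under the diagonal action of $\Gamma$. Let $c_j(z)$ be the supremum of $|\nabla^jc(x,y)|$ over $x,y\in\overline\Omega\cap B(z,2h)$.

**Lemma 6.** We have
$$\Big|\sum_{\sigma\in K_k}\int_{\sigma\times*\sigma}c(e_\sigma,e_\sigma)-\int_\Omega\operatorname{tr}c(y,y)\,dy\Big|\le Ch^2\int_\Omega c_2+C\int_\Sigma(c_0+hc_1).$$

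*Proof.* First suppose that $\Omega$ is a torus, or that $c$ vanishes for $y$ near $\partial\Omega$. Consider the $n$-form and the Lipschitz maps
$$\Theta=\sum_{|I|=|I'|=k}c_{II'}\,dx_I\wedge\star dy_{I'},\qquad \Phi_t(z)=\big(y+t(x-y),\,y\big),$$
where $x=x(z)$ and $y=y(z)$.

On the mixed cell of $\sigma$, the form $\Phi_1^*\Theta$ vanishes for rank reasons unless $\dim\sigma=k$. In that case it equals $2^nc(e_\sigma,e_\sigma)\,dz$. The form $\Phi_0^*\Theta$ equals $2^n\operatorname{tr}c(y,y)\,dz$ on the mixed cells of vertices, and vanishes on the others. So we must estimate $\int\Phi_1^*\Theta-\int\Phi_0^*\Theta$.

Let $\varpi=\sum dx_i\wedge dy_i$. Wedging with $\varpi$ is an isomorphism $\Lambda^{n-1}\mathbb R^{2n}\to\Lambda^{n+1}\mathbb R^{2n}$ (the linear Lefschetz isomorphism). Hence, as in Rumin's construction [Ru], we can write $d\Theta=\varpi\wedge\Xi$ with $|d\Xi|\le C|\nabla^2c|$.

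Since $\sigma\perp*\sigma$, we have $\Phi_t^*\varpi=0$. For the same reason, with $p$ any vertex of $\sigma$,
$$d(f\circ y)=(y-p)\cdot dy=(y-x)\cdot dy .$$
So contracting $\varpi$ with the velocity $(x-y,0)$ of $\Phi_t$ and pulling back gives $-d(f\circ y)$. The homotopy formula and Stokes' theorem, both valid for Lipschitz maps, now give
$$\frac{d}{dt}\int\Phi_t^*\Theta=-\int d(f\circ y)\wedge\Phi_t^*\Xi=\int (f\circ y)\,\Phi_t^*d\Xi .$$
As $0\le f\le h^2/2$, this is bounded by $Ch^2\int c_2$.

In general, choose $\zeta\in C_c^\infty(\Omega)$ with $|\nabla^j\zeta|\le Ch^{-j}$ and $\zeta=1$ at distance at least $3h$ from $\partial\Omega$. Apply the above to $\zeta(y)c$, and bound the contribution of $(1-\zeta(y))c$ by (3.2). ∎

For constant $c$ on a torus, the lemma is the sum rule of [CFL]. Taking $c=u(x)\otimes v(y)$ gives
$$|\langle Ru,Jv\rangle-(u,v)|\le Ch^2\sum_{i+j=2}[\nabla^iu][\nabla^jv]+C\sum_{i+j\le1}h^{i+j}[\nabla^iu]_\partial[\nabla^jv]_\partial .\tag{3.4}$$

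Next take $c=(u(x)-u(y))\otimes v(x)$, which vanishes on the diagonal. The sum in Lemma 6 then differs from $\langle Zu,Rv\rangle$ by the sum of $|\sigma||*\sigma|$ times the covariance of $u_\sigma$ and $v_\sigma$ on $\sigma$. By (3.2), this difference is at most $Ch^2[\nabla u][\nabla v]$. Therefore
$$\begin{aligned}|\langle Zu,Rv\rangle|\le{}& Ch^2\big([\nabla^2u][v]+[\nabla u][\nabla v]+h[\nabla u][\nabla^2v]\big)\\&+Ch[\nabla u]_\partial\big([v]_\partial+h[\nabla v]_\partial\big).\end{aligned}\tag{3.5}$$
Since $|\Sigma|\le C_\Omega h$, the right side is at most $C_\Omega h^2\|u\|_{C^2}\|v\|_{C^2}$.

We record two standard bounds for these seminorms. On a torus, Sobolev embedding on balls of radius $2h$ gives
$$[g]\le C\sum_{j\le n}h^j\|\nabla^jg\|_0 .\tag{3.6}$$
In case (C), let $g^h$ denote mollification at a scale equal to a fixed multiple of $h$. Then $(g^h)^\sharp(z)^2\le Ch^{-n}\int_{B(z,Ch)}|g|^2$. Also, an $H^1$ function has $L^2$ norm $O(h^{1/2})$ on a strip of width $O(h)$ around $\partial\Omega$. Hence, for $g\in H^1(\mathbb R^n)$,
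$$[g^h]+[\nabla g^h]+h[\nabla^2g^h]+h^{-1/2}[g^h]_\partial+h^{-1}\|g-g^h\|_0\le C_\Omega\|g\|_{H^1}.\tag{3.7}$$

## 4. Discrete compactness

We return to the setting of Section 2. On a convex $U$, decompose a $k$-cochain as $\alpha=\alpha^0+\alpha^1$, with $d\alpha^0=0$ and $\alpha^1\perp\ker d$. If $k\ge1$, let $\nu_U(\alpha)$ be the least norm of a primitive of $\alpha^0$. If $k=0$, let $\nu_U(\alpha)=\|\alpha^0\|_U$. In degree $0$ we set $\operatorname{im}d=0$.

**Lemma 7 (gluing).** Let $U$ be convex or a torus, and let $r\ge5h$. Put $U_z=U\cap B(z,r)$; on a torus, $U_z$ is the ball in $\mathbb R^n$. Put $\nu_z=r^{-1}\nu_{U_z}(\alpha)$ if $k\ge1$, and $\nu_z=\nu_{U_z}(\alpha)$ if $k=0$. Then
$$\operatorname{dist}(\alpha,\operatorname{im}d)^2\le Cr^2\|d\alpha\|^2+Cr^{-n}\int\nu_z^2\,dz .$$
The integral is over $\mathbb R^n$ in the convex case, and over a fundamental domain on a torus.

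*Proof.* Decompose $\alpha=\alpha_z^0+\alpha_z^1$ on $U_z$. By the convex case of Theorem 1,
$$\|\alpha_z^1\|_{U_z}\le Cr\|d\alpha\|_{U_z},\qquad \nu_z\le C\|\alpha\|_{U_z}.$$
Moreover $r^{-n}\int\|\cdot\|_{U_z}^2\,dz=|B(0,1)|\,\|\cdot\|^2$. This proves the case $k=0$.

Let $k\ge1$ and $w=e^{-f/h^2}$. Since $e^{-1/2}\le w\le1$, the norms $\|\cdot\|_w$ and $\|\cdot\|$ are uniformly equivalent. Let $\beta$ be the $w$-orthogonal projection of $\alpha$ onto $\ker\delta_w$. Then $\alpha-\beta$ is exact, so it suffices to bound $\|\beta\|$.

Fix $\chi\in C_c^\infty(B(0,\frac12))$ with integral $1$, and put $\chi_z=\chi((\cdot-z)/r)$. Then
$$\|\beta\|_w^2=\langle\alpha,\beta\rangle_w=r^{-n}\int\langle\alpha,\chi_z\beta\rangle_w\,dz .$$
On a torus, the last pairing is summed over all simplices in $\mathbb R^n$.

Write $\alpha_z^0=d\gamma_z$ with $\|\gamma_z\|_{U_z}=r\nu_z$. Since $\delta_w\beta=0$,
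$$\langle\alpha,\chi_z\beta\rangle_w=\langle\alpha^1_z,\chi_z\beta\rangle_w+\langle\gamma_z,[\delta_w,\chi_z]\beta\rangle_w .$$
The commutator vanishes at $\tau$ unless $*\tau$ meets $\operatorname{supp}\chi_z$. In that case $*\tau\subset U_z$, because $\operatorname{diam}(*\tau)\le2h$. As $|\nabla\chi_z|\le C/r$, we get
$$|\langle\alpha,\chi_z\beta\rangle_w|\le Cr\|d\alpha\|_{U_z}\|\beta\|_{U_z}+C\nu_z\Big(\sum_{*\tau\subset U_z}N_\tau(\beta)\Big)^{1/2}.$$
Integrate in $z$, and use Cauchy–Schwarz and Proposition 5(b). This gives
$$\|\beta\|^2\le Cr\|d\alpha\|\,\|\beta\|+C\Big(r^{-n}\int\nu_z^2\Big)^{1/2}\big(\|\beta\|+h\|d\alpha\|\big).$$
The lemma follows by Young's inequality. ∎

Now fix a bounded convex $U$ and a sequence of meshes with $h\to0$. For a bounded sequence of cochains and $u\in L^2(U)$, write $\alpha_m\rightharpoonup u$ if
$$\langle\alpha_m,Jv\rangle_U\to(u,v)$$
for every form $v$ smooth near $\overline U$. By (3.3), one may replace $J$ by $R$. Also $\limsup\|Jv\|_U\le C\|v\|_{L^2(U)}$, so every bounded sequence has a weakly convergent subsequence.

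We use three facts.

- **(W1)** Weak convergence passes to convex open subsets. To see this, identify the limit using compactly supported test forms.
- **(W2)** If $\alpha_m\rightharpoonup u$ and $d\alpha_m$ is bounded, then $d\alpha_m\rightharpoonup du$. This follows from (3.1) with compactly supported test forms.
- **(W3)** If $\gamma_m\perp\ker d$ is bounded and $d\gamma_m\rightharpoonup0$, then $\gamma_m\rightharpoonup0$.

For (W3), any weak limit $g$ is closed by (W2). For closed $v$ smooth near $\overline U$, we have $(g,v)=\lim\langle\gamma_m,Rv\rangle_U=0$. By dilation and mollification, such $v$ are dense in the closed $L^2$ forms on $U$. So $g=0$.

**Proposition 8 (compactness).** If $\alpha_m\rightharpoonup0$ and $d\alpha_m$ is bounded, then

(a) $\nu_U(\alpha_m)\to0$, and

(b) $\operatorname{dist}(\alpha_m,\operatorname{im}d)\to0$.

*Proof.* We use induction on the degree, for all $U$ at once. In degree $0$, the closed part $\alpha_m^0$ is the mean of $\alpha_m$, so (a) holds.

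Assume (a) in degree $k$, and fix $r>0$. By (W1), $\nu_z\to0$ for each $z$. The functions $\nu_z$ are uniformly bounded and vanish outside a bounded set. By Lemma 7 and dominated convergence,
$$\limsup\operatorname{dist}(\alpha_m,\operatorname{im}d)\le Cr\sup\|d\alpha_m\| .$$
Letting $r\to0$ gives (b) in degree $k$.

Assume (b) in degree $k$, and let $\alpha_m$ have degree $k+1$. By (W2) and (W3), $\alpha_m^1\rightharpoonup0$, so $\alpha_m^0\rightharpoonup0$. The least-norm primitive $\gamma_m$ of $\alpha_m^0$ is orthogonal to $\ker d$, and is bounded by Theorem 1. By (W3), $\gamma_m\rightharpoonup0$. Hence
$$\nu_U(\alpha_m)=\|\gamma_m\|_U=\operatorname{dist}(\gamma_m,\operatorname{im}d)\to0 .$$
This is (a) in degree $k+1$. ∎

**Corollary 9.** Let $B$ be the unit ball. For each $\varepsilon>0$ there are an integer $N$ and $k$-forms $v_1,\dots,v_N\in C_c^\infty(B)$ such that, on every mesh with $h\le1/N$,
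$$\nu_B(\alpha)^2\le\varepsilon\big(\|\alpha\|_B^2+\|d\alpha\|_B^2\big)+N\sum_{i\le N}\langle\alpha,Jv_i\rangle_B^2 .$$

*Proof.* Choose a sequence $v_i\in C_c^\infty(B)$ that is dense in $L^2$. Suppose that for each $N$ there is a counterexample $\alpha_N$, normalized by $\|\alpha_N\|_B^2+\|d\alpha_N\|_B^2=1$. Since $\nu_B(\alpha_N)$ is bounded, $\langle\alpha_N,Jv_i\rangle_B\to0$ for every $i$. Thus $\alpha_N\rightharpoonup0$. But $\nu_B(\alpha_N)^2>\varepsilon$, contradicting Proposition 8(a). ∎

## 5. The spectrum

Let $\theta_1\le\theta_2\le\cdots$ be the eigenvalues of $L=\delta d$ on coclosed $k$-forms, with the boundary conditions. Let $E_\mu$ be the span of the eigenforms with $\theta_j\le\mu^2$. Let $\theta_j^h$ be the eigenvalues of $\delta d$ on coclosed $k$-cochains, with $\theta_j^h=\infty$ if $j$ exceeds the dimension.

In case (C) we use the Gaffney inequality for convex domains [Mi]. It states that a form $u$ with $u,du,\delta u\in L^2$ and zero normal part belongs to $H^1$, with a corresponding estimate. So the spectrum is discrete, and $u,du\in H^1$ for $u\in E_\mu$.

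### 5.1 A gap on the torus

**Proposition 10.** In case (T) there are $A\ge1$ and $c>0$, depending only on $n$, with the following property. If $0<h\mu\le c$, $\delta\alpha=0$ and $\alpha\perp JE_\mu$, then $\mu\|\alpha\|\le A\|d\alpha\|$.

*Proof.* Put $r=1/\mu$. Apply Corollary 9, rescaled, on each ball $B(z,r)$, and insert the result in Lemma 7. Here $\operatorname{dist}(\alpha,\operatorname{im}d)=\|\alpha\|$. Fix $\varepsilon=\varepsilon(n)$ small enough to absorb the term $C\varepsilon\|\alpha\|^2$. This fixes $N$ and the $v_i$. For small $h\mu$ we obtain
$$\|\alpha\|^2\le Cr^2\|d\alpha\|^2+C\sum_{i\le N}\|g_i\|_0^2,$$
where
$$g_i(z)=r^{-n}\big\langle\alpha,\,J\big(v_i((\cdot-z)/r)\big)\big\rangle_{B(z,r)} .$$

Let $\psi$ be a trigonometric polynomial with $\|\psi\|_0=1$. Then $(g_i,\psi)=\langle\alpha,JV\rangle$, where $V$ is the convolution of $\psi$ with $r^{-n}v_i(\cdot/r)$. It satisfies $\|\nabla^jV\|_0\le C_j\mu^j$.

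By Fourier series, $V=dq+V_0+\delta W$, where $V_0\in E_\mu$ and $\delta W$ is the coexact part of frequency above $\mu$. We may choose $W$ so that
$$\|\nabla^jdq\|_0\le C_j\mu^j,\qquad\|\nabla^jW\|_0\le C_j\mu^{j-1}.$$
Since $\langle\alpha,R\,dq\rangle=0$, formulas (3.1), (3.3) and (3.6) give
$$\langle\alpha,JV\rangle=-\langle\alpha,Z\,dq\rangle+\langle d\alpha,JW\rangle\le Ch\mu\|\alpha\|+C\mu^{-1}\|d\alpha\| .$$
The same bound holds for $\|g_i\|_0$. For small $h\mu$, the first term is absorbed. ∎

**Proof of Theorem 1 in case (T).** On constant forms, $R=J$. This map is isometric by (3.4), and takes values in $\ker\Delta_h$ by (3.1).

Choose $\mu\le c/\operatorname{diam}\Omega$ below the first positive frequency of $\Omega$. Then $E_\mu$ consists of the constant forms. Proposition 10 shows that there are no other harmonic cochains, and gives the Poincaré constant $A/\mu$. ∎

### 5.2 Comparison of eigenvalues

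**Lemma 11.** Let $0<\lambda\le\mu^2$, $E=E_\mu$ and $0<\eta\le\frac14$. Let $\tilde R,\tilde J$ be linear maps from $E$ and $dE$ to cochains, and put $\tilde Z=\tilde R-\tilde J$. Suppose that for $u,v\in E$,
$$d\tilde Ru=\tilde R\,du,\qquad\delta\tilde Ju=0,\qquad\delta\tilde J\,du=\tilde JLu,$$
and that:

1. $\|\tilde Zu\|\le\eta\|u\|_0$ and $\|\tilde Z\,du\|\le\eta\mu\|u\|_0$;
2. $\|\tilde Ru\|\ge\frac12\|u\|_0$;
3. $|\langle\tilde R\,du,\tilde R\,dv\rangle-\langle\tilde Ru,\tilde RLv\rangle|\le\eta^2\mu^2\|u\|_0\|v\|_0$;
4. $\|d\alpha\|^2\ge4\lambda\|\alpha\|^2$ whenever $\delta\alpha=0$ and $\alpha\perp\tilde JE$.

Then $|\min(\theta_j^h,\lambda)-\min(\theta_j,\lambda)|\le C\eta^2\mu^2$ for all $j$, with an absolute constant $C$.

*Proof.* Let $M$ and $T$ be the symmetric operators on $E$ that represent $\langle\tilde Ru,\tilde Rv\rangle$ and $\langle\tilde R\,du,\tilde R\,dv\rangle$. Put $Q=M^{1/2}\ge\frac12$. Let $\kappa_j$ be the ordered eigenvalues of $\hat T=Q^{-1}TQ^{-1}$. They are the min–max values of $\|\tilde R\,du\|^2/\|\tilde Ru\|^2$.

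We use a symmetrization as in [BDK]. By condition 3, the operator $Y=\hat TQ-QL=Q^{-1}(T-ML)$ has norm at most $2\eta^2\mu^2$. Also
$$Y+Y^*=(\hat T-L)Q+Q(\hat T-L).$$
Testing this on the eigenvectors of $\hat T-L$ gives $\|\hat T-L\|\le4\eta^2\mu^2$. Hence $|\kappa_j-\theta_j|\le4\eta^2\mu^2$ for $j\le\dim E$.

*Upper bound.* Let $\Pi$ be the orthogonal projection onto $\ker\delta$. Since $\tilde Ju\in\ker\delta$, conditions 1 and 2 give $\|\Pi\tilde Ru\|^2\ge(1-4\eta^2)\|\tilde Ru\|^2$. As $d\Pi=d$, the min–max principle gives
$$\theta_j^h\le\kappa_j/(1-4\eta^2).$$

*Lower bound.* We have $\langle\tilde Ru,\tilde Ju\rangle\ge\frac12\|\tilde Ru\|^2$. So each $\alpha\in\ker\delta$ is uniquely $\Pi\tilde Ru+\alpha'$ with $u\in E$, $\delta\alpha'=0$ and $\alpha'\perp\tilde JE$. The cross terms are
$$\langle\alpha',\Pi\tilde Ru\rangle=\langle\alpha',\tilde Zu\rangle,\qquad\langle d\alpha',\tilde R\,du\rangle=\langle d\alpha',\tilde Z\,du\rangle ,$$
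where the second identity uses $\delta\tilde J\,du\in\tilde JE$. By Young's inequality,
$$\|\alpha\|^2\le(1+4\eta^2)\|\tilde Ru\|^2+2\|\alpha'\|^2,$$
$$\|d\alpha\|^2\ge\|\tilde R\,du\|^2-8\eta^2\mu^2\|\tilde Ru\|^2+\tfrac12\|d\alpha'\|^2 .$$
By condition 4, the last term is at least $2\lambda\|\alpha'\|^2$. Imposing $j-1$ linear conditions on $u$, we conclude that
$$\theta_j^h\ge\min\Big(\frac{\kappa_j-8\eta^2\mu^2}{1+4\eta^2},\ \lambda\Big).$$
This proves the lemma for $j\le\dim E$. For larger $j$, we have $\theta_j>\lambda$ by definition, and $\theta_j^h>\lambda$ by condition 4. ∎

### 5.3 Proof of Theorem 2

The spectrum of $\Delta$ in degree $k$ consists of the $\theta_j$ in degree $k$ and the positive $\theta_j$ in degree $k-1$. The same holds for $\Delta_h$, and the numbers of zero eigenvalues agree by Theorem 1.

So the conclusion of Lemma 11, applied in both degrees, passes to $\lambda_j$ and $\lambda_j^h$. We may assume $\lambda_j>0$, and we take $\lambda=2\lambda_j$. It remains to verify the hypotheses of the lemma.

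**(a)** Take $\tilde R=R$, $\tilde J=J$, $\mu=2A\sqrt\lambda$ and $\eta=Ch\mu$. By (3.6), every $u$ of frequency at most $\mu\le1/h$ satisfies $[\nabla^iu]\le C\mu^i\|u\|_0$. Conditions 1 and 2 then follow from (3.3) and (3.4). Next, by (3.1),
$$\langle R\,du,R\,dv\rangle-\langle Ru,RLv\rangle=\langle R\,du,Z\,dv\rangle-\langle Ru,ZLv\rangle .\tag{5.1}$$
So condition 3 follows from (3.5). Condition 4 is Proposition 10. The resulting error is $C\eta^2\mu^2\le C_nh^2\lambda_j^2$.

**(b)** The eigenforms are smooth on $\overline\Omega$. Take $\tilde R=R$ and $\tilde J=J$. For fixed $\mu$ and small $h$, conditions 1–3 hold with $\eta=Ch$, by (3.3)–(3.5) and (5.1).

We claim that condition 4 holds for some $\mu\ge\sqrt\lambda$ and all small $h$. If not, there are $\mu_m\to\infty$, meshes with $h\to0$, and cochains with
$$\|\alpha_m\|=1,\qquad\delta\alpha_m=0,\qquad\|d\alpha_m\|^2<4\lambda,\qquad\alpha_m\perp\tilde JE_{\mu_m}.$$
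Pass to a subsequence with $\alpha_m\rightharpoonup u$. Then $u$ is orthogonal to every coclosed eigenform. Also $(u,dq)=\lim\langle\alpha_m,dRq\rangle=0$ for all smooth $q$. By the Hodge decomposition, $u=0$. Proposition 8(b) gives $1=\operatorname{dist}(\alpha_m,\operatorname{im}d)\to0$, a contradiction.

**(c)** Assume $B(0,r_0)\subset\Omega$. Put $s=1-h$, and mollify at radius $r_0h/2$. For an $H^1$ form $u$ of degree $i$, let $\bar u$ be a compactly supported $H^1$ extension, and let $u^\circ$ be the extension by zero. Define
$$Su=s^i\big(\bar u(s\,\cdot)\big)^h,\qquad S'u=s^i\big(u^\circ(\cdot/s)\big)^h .$$
By convexity, $Su|_{\overline\Omega}$ depends only on $u$, and $S$ commutes with $d$. The form $S'u$ has compact support in $\Omega$, and $S'$ commutes with $\delta$ on forms with zero normal part. Take $\tilde R=RS$ and $\tilde J=JS'$.

On an $O(h)$-neighbourhood of $\Omega$, the difference $\bar u(s\,\cdot)-u^\circ(\cdot/s)$ has $L^2$ norm $O(h^{1/2})$. Indeed, the dilations contribute $O(h)$ and the boundary strip contributes $O(h^{1/2})$. Hence $[Su-S'u]=O(h^{1/2})$. Also $\|Su-u\|_0=O(h)$. By (3.3), (3.4) and (3.7),
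$$\|\tilde Zu\|\le Ch^{1/2}\|u\|_{H^1},\qquad|\langle\tilde Ru,\tilde Rv\rangle-(u,v)|\le Ch\|u\|_{H^1}\|v\|_{H^1}.$$
Since $(du,dv)=(u,Lv)$, conditions 1–3 hold for fixed $\mu$ with $\eta=Ch^{1/2}$.

Finally, $JS'$ is uniformly bounded on $L^2$, and $S'v\to v$ uniformly for $v\in C_c^\infty(\Omega)$. So $\alpha_m\rightharpoonup u$ implies $\langle\alpha_m,\tilde Jv\rangle\to(u,v)$ for every $v\in L^2$. Condition 4 now follows as in (b). ∎

## 6. Source problems

In this section constants may depend on $\Omega$. We normalize the relevant $C^3$ or $C^4$ norm of $u$ to be $1$.

**Proof of Theorem 3.** By (3.1) and the equation for $u_h$,
$$e'-Z\delta u=\delta(e-Zu),\tag{6.1}$$
$$de'+\delta(de-Z\,du)=-(1-H)Z\delta du .\tag{6.2}$$
By (3.3), the cochains $Zu$, $Z\,du$, $Z\delta u$ and $Z\delta du$ are $O(h)$. By Theorem 1, the coexact part of any cochain $\alpha$ is bounded by $C\|d\alpha\|$, and its exact part by $C\|\delta\alpha\|$.

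The two terms on the left of (6.2) are orthogonal, so each is $O(h)$. This bounds $de'$. It also bounds the exact part of $de-Z\,du$, and hence $de$.

The coexact part of $e'$ is controlled by $de'$. By (6.1), its other parts agree with those of $Z\delta u$. So $e'=O(h)$.

The coexact part of $e$ is controlled by $de$, and its exact part by (6.1). Finally, every harmonic cochain is $Jv$ for a constant harmonic form $v$, with $\|Jv\|=\|v\|_0$. By (3.4), $\langle e,Jv\rangle=\langle Ru,Jv\rangle=O(h)\|v\|_0$. ∎

**Proof of Theorem 4.** We use a duality argument, with two preliminary estimates. First, (3.5) and (3.7) give
$$|\langle Zg,Rv^h\rangle|\le Ch^2\|g\|_{C^2}\|v\|_{H^1}.\tag{6.3}$$
Second, for $H^1$ forms $v$ of degree $1$ and $v'$ of degree $n-1$,
$$\|Jv\|\le C(\|v\|_0+h\|\nabla v\|_0),\qquad\|Rv'\|\le C(\|v'\|_0+h\|\nabla v'\|_0).\tag{6.4}$$
The second bound assumes that $K$ triangulates $\overline\Omega$.

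For the first bound, apply the divergence theorem to $|v|^2(y-p)$ on each cell $*p$. The normal component of $y-p$ is $|\sigma|/2$ on the facet dual to an edge $\sigma$, and is nonnegative on $\partial\Omega$. Summing bounds $\sum_{\sigma\in K_1}|\sigma|\int_{*\sigma}|v|^2$, which dominates $\|Jv\|^2$.

For the second, use $|v'|^2(x-c_\rho)$ on each $n$-simplex $\rho$, where $c_\rho$ is the circumcentre. On an interior facet $\sigma$, the two normal components of $x-c_\rho$ add up to $|*\sigma|$. On a boundary facet, the normal component is at least $|*\sigma|$. Summing bounds $\sum_{\sigma\in K_{n-1}}|*\sigma|\int_\sigma|v'|^2$, which dominates $\|Rv'\|^2$.

We also use $H^2$ regularity of the scalar Dirichlet and Neumann problems on convex domains [Gr]. Solutions are extended to $H^2(\mathbb R^n)$ before mollifying.

*Parts (a) and (b).* Let $\xi=e$ in (a) and $\xi=e'$ in (b). Its mean is $O(h^2)$ by (3.5), since $\langle\xi,1\rangle$ equals $\langle Zu,R1\rangle$ or $\langle Z\delta u,R1\rangle$. We subtract the mean from $\xi$.

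By Theorem 3, $\|d\xi\|=O(h)$. By (6.2), for every $\beta$ of mean zero,
$$\langle d\xi,d\beta\rangle=\langle Zg_1,d\beta\rangle+\langle Zg_0,\beta\rangle .$$
Here $(g_1,g_0)=(du,-\delta du)$ in (a), and $(g_1,g_0)=(-\delta du,0)$ in (b).

Regard $\xi$ as a function constant on each cell $*p$. Solve the Neumann problem $\Delta\psi=\xi$, with $\|\psi\|_{H^2}\le C\|\xi\|$. Then $\delta J\,d\psi=\xi$. By (6.4), (3.3) and (3.7),
$$\|J\,d\psi-R\,d\psi^h\|\le Ch\|\xi\| .$$
Therefore
$$\|\xi\|^2=\langle d\xi,J\,d\psi\rangle=\langle d\xi,dR\psi^h\rangle+O(h^2)\|\xi\| .$$
Take $\beta$ to be $R\psi^h$ minus its mean. By (6.3), the remaining term is also $O(h^2)\|\xi\|$.

*Part (c).* Let $\xi=Ju-u_h$. Here $du=0$, so (6.1) and (6.2) give
$$\langle\delta\xi,\delta\beta\rangle=-\langle Z\delta u,\delta\beta\rangle\quad\text{for all $n$-cochains }\beta .$$
In particular $\|\delta\xi\|=O(h)$.

Regard $\xi$ as an $n$-form constant on each simplex. Solve the Dirichlet problem $d\delta\psi=\xi$, and put $v=\delta\psi$. Then $\|v\|_{H^1}\le C\|\xi\|$ and $dRv=\xi$.

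Take an auxiliary shape-regular, quasi-uniform triangulation of $\Omega$ of size $h$. Let $\psi_1$ be the continuous piecewise affine Scott–Zhang interpolant of $\psi$ on it [SZ]. It vanishes on $\partial\Omega$ and satisfies $\|\delta\psi_1-v\|_0\le Ch\|\xi\|$. Since $\delta\psi_1$ is constant on each auxiliary element,
$$[\delta\psi_1-v^h]\le C\|\delta\psi_1-v^h\|_0+Ch[\nabla v^h]\le Ch\|\xi\| .$$
Integration along dual edges gives $\delta J\psi_1=J\delta\psi_1$. This involves only tangential derivatives, which are well defined. By (3.3), (3.7) and (6.4),
$$\|Rv-Rv^h\|+\|Rv^h-\delta J\psi_1\|\le Ch\|\xi\| .$$
Consequently
$$\begin{aligned}\|\xi\|^2=\langle\delta\xi,Rv\rangle&=\langle\delta\xi,\delta J\psi_1\rangle+O(h^2)\|\xi\|\\&=-\langle Z\delta u,Rv^h\rangle+O(h^2)\|\xi\| .\end{aligned}$$
By (6.3), the right side is $O(h^2)\|\xi\|$. ∎
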